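# Iterating the Gigli–Mantegazza construction yields the Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gigli and Mantegazza associated with a metric $g$ on a closed manifold the pullback $\Phi_t(g)$ of the Wasserstein metric under the heat kernel embedding. They showed that it is tangent to the Ricci flow in a weak sense. We prove that this construction generates the Ricci flow: $(\Phi_{t/N})^N(g)$ converges smoothly to the Ricci flow at time $t$, for every $t$ before the first singular time. No correction by diffeomorphisms is needed. The rate $1/N$ is sharp, and the error has a complete asymptotic expansion. We also prove that $\Phi_t(g)$ is smooth up to $t=0$, jointly in time, space and parameters.

## 1. Introduction

Let $M$ be a closed connected manifold of dimension $n\ge2$. For a smooth metric $g$, let $P_t=e^{t\Delta}$ be the heat semigroup, $p_t$ its kernel, and $\mu_{t,x}=p_t(x,\cdot)\,\mathrm{vol}_g$. For $t>0$ and $v\in T_xM$, let $\varphi=\varphi_{t,x,v}$ be the solution, unique up to a constant, of
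$$-\operatorname{div}_y\big(p_t(x,y)\nabla\varphi(y)\big)=d_xp_t(x,y)(v).\tag{1.1}$$
The *Gigli–Mantegazza metric* is
$$\Phi_t(g)(v,v)=\int_M|\nabla\varphi_{t,x,v}|^2\,d\mu_{t,x},\qquad \Phi_0(g)=g .$$
It is the pullback of the quadratic Wasserstein metric under $x\mapsto\mu_{t,x}$. For $t>0$ it is a smooth Riemannian metric that depends smoothly on the data [GM]. In particular, the map $\Phi_t$ can be iterated indefinitely.

### Previous results

- Gigli and Mantegazza [GM] proved that $\partial_t\Phi_t(g)|_{t=0}=-2\operatorname{Ric}$ holds after integration along any geodesic, and almost everywhere along it. They attributed the weak form of this statement to a possible lack of smoothness of the evolution.
- Sturm [Stu, Theorem 3.5] proved the identity at every tangent vector.
- The strongest previous result known to us is due to Gang [Ga]. With $Q_{ij}=R_{iabc}R_j{}^{abc}$, it states that
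$$\Phi_t(g)=g-2t\operatorname{Ric}+t^2\big(-\Delta\operatorname{Ric}+2\operatorname{Ric}^2-\tfrac23Q\big)+O_{C^0}(t^3).$$

Equivalently, if $g(t)$ is the Ricci flow starting at $g$, Gang's result reads
$$\Phi_t(g)=g(t)+t^2\mathcal D_g+O_{C^0}(t^3),\qquad (\mathcal D_g)_{ij}=2R_{ikjl}R^{kl}-\tfrac23Q_{ij},\tag{1.2}$$
with the convention $g^{kl}R_{ikjl}=R_{ij}$. Singular and weighted versions of the construction are studied in [BLM, Ca, EJ].

These comparisons with the Ricci flow concern one application of $\Phi_t$ as $t\to0$, and they do not control spatial derivatives. By (1.2), one application does not in general give the Ricci flow.

### New results

Our main theorem recovers the Ricci flow itself, on its whole interval of existence.

**Theorem A.** *Let $g_0$ be any smooth metric on $M$, and let $g(t)$, $0\le t<T_{\max}$, be the maximal solution of $\partial_tg=-2\operatorname{Ric}(g)$ with $g(0)=g_0$. There are symmetric $2$-tensors $h_1(t),h_2(t),\dots$, smooth on $[0,T_{\max})\times M$ and zero at $t=0$, with the following property. For every $T<T_{\max}$ and all integers $k,L\ge0$ there is a constant $C$ such that*
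$$\Big\|(\Phi_\tau)^j(g_0)-g(j\tau)-\sum_{i=1}^L\tau^ih_i(j\tau)\Big\|_{C^k(M)}\le C\tau^{L+1}\tag{1.3}$$
*for all $\tau>0$ and all integers $j\ge0$ with $j\tau\le T$. In particular,*
$$\big\|(\Phi_{t/N})^N(g_0)-g(t)\big\|_{C^k(M)}\le \frac{Ct^2}{N}\qquad(0\le t\le T,\ N\ge1).\tag{1.4}$$
*The rate $1/N$ cannot be improved in general, as round spheres show.*

The second theorem settles the question of regularity at time zero. It extends the expansion of [Ga] to all orders and to all $C^k$ norms. By a *compact family* we mean metrics $\gamma_z$, indexed by a compact box $Z$ in a Euclidean space, that are smooth on $Z\times M$.

**Theorem B.** *For every compact family, $(t,z,x)\mapsto\Phi_t(\gamma_z)(x)$ is smooth on $[0,\infty)\times Z\times M$, and*
$$\partial_t\Phi_t(\gamma_z)\big|_{t=0}=-2\operatorname{Ric}(\gamma_z).$$
*Each Taylor coefficient at $t=0$, evaluated at $x$, depends only on a finite jet of the metric at $x$. The coefficients are computed by (4.2) and (4.4) below.*

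Theorem A gives a construction of the Ricci flow by metric-measure operations alone. Given a Riemannian distance $d$, let $\mathsf H_\tau$ be the heat flow of $(M,d,\mathcal H^n_d)$, that is, the Wasserstein gradient flow of the entropy. Let $\mathcal G_\tau(d)$ be the length distance induced by $(x,y)\mapsto W_2(\mathsf H_\tau\delta_x,\mathsf H_\tau\delta_y)$. By [GM, Proposition 3.5], $\mathcal G_\tau(d_g)=d_{\Phi_\tau(g)}$. Thus (1.4) gives the following.

**Corollary.** *For each $T<T_{\max}$, uniformly in $0\le t\le T$ and $x\ne y$,*
$$\frac{(\mathcal G_{t/N})^N(d_{g_0})(x,y)}{d_{g(t)}(x,y)}=1+O(1/N).$$

We make no claim about singular initial data or about times beyond $T_{\max}$.

### Method

Theorem A is a nonlinear product formula in the spirit of Chernoff [Ch]. Tangency alone does not provide the stability such a formula needs. For example, the Euler step $g\mapsto g-2\tau\operatorname{Ric}(g)$ is also tangent to the Ricci flow. Its linearization at a flat torus multiplies transverse traceless Fourier modes by the unbounded factor $1-\tau|\xi|^2$.

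Our key estimate, Proposition 5.2, is
$$D\Phi_\tau(g)h=e^{\tau\Delta}h+\mathcal L_Yg+O(\tau)\|h\|$$
in Hölder norms, **with no loss of derivatives**. The Lie derivative is handled by diffeomorphism invariance, in a linear version of DeTurck's trick [DT].

For the nonlinear terms we prove only bounds that are polynomial in $1/\tau$. Following an idea of Strang [Str] for difference schemes, these suffice once we have an approximate orbit that is accurate to all orders. Theorem B provides that orbit.

The variational formula used for Theorem B comes from [GM]. Estimating an approximate potential through its residual and the heat kernel Poincaré inequality is the method used at first order in [Ga].

## 2. Conventions and standard facts

In Sections 2–5, $g$ is any member of a fixed compact family, and $0<t\le t_0\le1/4$. Constants $C$, exponents $m$ and the threshold $t_0$ may change from line to line. They may depend on the family and on the order of differentiation, but not on $z$, $t$, points of $M$, or perturbations $h$.

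A quantity is *polynomially bounded* if it is $O(t^{-m})$ for some $m$. It is $O(t^\infty)$ if it is $O(t^L)$ for every $L$.

We write $\|\cdot\|_k$ for the $C^{k,1/2}(M)$ norm in a fixed atlas. On small balls we use $g$-normal coordinates. On tensors, $\Delta=\operatorname{tr}\nabla^2$ and $P_s=e^{s\Delta}$.

We use the following standard facts, all uniform over a compact family.

**(F1) Lower bound.** We have $p_t(x,y)\ge C^{-1}e^{-d(x,y)^2/4t}$. This follows from comparison with hyperbolic space [CY] and the hyperbolic heat kernel bounds [Da, §5.7].

**(F2) Poincaré inequality.** If $\int\psi\,d\mu_{t,x}=0$, then $\int|\psi|^2d\mu_{t,x}\le Ct\int|\nabla\psi|^2d\mu_{t,x}$ [BGL, Theorem 4.7.2].

**(F3) Heat kernel expansion.** Fix $\rho>0$ with $3\rho$ smaller than all injectivity radii in the family. There are functions $a_j(x,y)$, smooth on $\{d<3\rho\}$ and in $z$, with $a_0>0$, such that for every $L$ and all large $J$,
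$$p_t-(4\pi t)^{-n/2}e^{-d^2/4t}\sum_{j\le J}t^ja_j=O(t^L)\quad\text{in }C^1(\{d\le\rho\}).$$
See [BGV, Theorem 2.30 and §2.7].

**(F4) Parabolic regularity.** If a smooth tensor $S$ depends smoothly on parameters, then $P_sS$ is jointly smooth in $s\ge0$, in space, in $z$, and in those parameters. Moreover, for $j\ge0$ and $0<s\le1$,
$$\|P_sS\|_j\le C\|S\|_j,\qquad \|P_sS\|_{j+1}\le Cs^{-1/2}\|S\|_j .$$
These bounds follow from the Bernstein estimates in integer norms, because $C^{j,1/2}$ is an interpolation space between $C^j$ and $C^{j+1}$ [Lu, Chapter 1].

**(F5) Interpolation.** Let $u$ be a smooth, possibly Banach-valued, function on a ball or box whose radius or sides are at least $r=t^m$. If $u=O(t^\infty)$ and each derivative of $u$ is polynomially bounded, then each derivative is $O(t^\infty)$. Indeed,
$$\|u\|_{C^l}\le Cr^{-l}\|u\|_{C^0}^{1/2}\|u\|_{C^{2l}}^{1/2}.$$

The weak form of (1.1) is
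$$\int\langle\nabla\varphi,\nabla\psi\rangle\,d\mu_{t,x}=v(P_t\psi).\tag{2.1}$$
Completing the square gives, for every smooth $f$,
$$\Phi_t(g)(v,v)=2v(P_tf)-P_t(|\nabla f|^2)(x)+\int|\nabla(\varphi-f)|^2d\mu_{t,x}.\tag{2.2}$$
Finally, for diffeomorphisms $\phi$ and constants $\lambda>0$, the definition gives
$$\Phi_t(\phi^*g)=\phi^*\Phi_t(g),\qquad\Phi_{\lambda t}(\lambda g)=\lambda\Phi_t(g).\tag{2.3}$$

## 3. Dependence on the metric

We allow complex perturbations of the metric so that we can use Cauchy estimates. Fix $k\ge1$, and let $h$ be a smooth complex symmetric $2$-tensor with $\|h\|_k\le t$. Put
$$\tilde g=g+h,\qquad\omega=(\det\tilde g/\det g)^{1/2},\qquad\tilde\Delta u=\omega^{-1}\operatorname{div}_g(\omega\,\tilde g^{-1}du),$$
where the square root is the one close to $1$.

The operator $\tilde\Delta$ is strongly elliptic with smooth coefficients. It therefore generates an analytic semigroup with a smooth kernel. This kernel is holomorphic along finite-dimensional complex affine families of $h$, by [Ka, Theorem IX.2.6] and elliptic regularity. Write
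$$e^{s\tilde\Delta}f(x)=\int q^h_s(x,y)f(y)\,d\mathrm{vol}_g(y),\qquad q_s^h(x,y)=\tilde p_s(x,y)\,\omega(y).$$
Since $\tilde\Delta1=0$, we have $\int q^h_s(x,\cdot)\,d\mathrm{vol}_g=1$. Since $\tilde\Delta$ is symmetric for the bilinear pairing $\int uu'\omega\,d\mathrm{vol}_g$, the kernel $\tilde p_s$ is symmetric.

**Lemma 3.1.** *There is $m$ such that, for all $x_0,y_0\in M$ and $\|h\|_k\le t$,*
$$\|q^h_t(\cdot,y_0)\|_{C^{k+1,1/2}(B(x_0,t))}\le t^{-m}e^{-d(x_0,y_0)^2/4t}\le Ct^{-m}p_t(x_0,y_0).$$

*Proof.* The second inequality is (F1). For the first we use Davies' method of exponential weights [Da]. Put
$$d_0=d(x_0,y_0),\quad \lambda=\frac{d_0}{2t},\quad\psi=\lambda\, d(y_0,\cdot),\quad U=B(x_0,2t),\quad V=B(y_0,2t).$$
We have
$$\tilde\Delta u=\operatorname{div}_g(\tilde g^{-1}du)+\tilde g^{-1}(d\log\omega,du),\qquad|\tilde g^{-1}-g^{-1}|+|d\log\omega|\le Ct .$$
For $u(s)=e^{s\tilde\Delta}f$, integration by parts and $|\nabla\psi|\le\lambda$ give
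$$\begin{aligned}\frac12\frac d{ds}\int e^{2\psi}|u|^2&\le\int e^{2\psi}\Big(-(1-Ct)|\nabla u|^2+\big(2(1+Ct)\lambda+Ct\big)|u||\nabla u|\Big)\\&\le\big((1+C't)\lambda^2+C'\big)\int e^{2\psi}|u|^2 .\end{aligned}$$
Now $\psi\le d_0$ on $V$ and $\psi\ge\lambda d_0-d_0$ on $U$. Also $d_0$ and $t^2\lambda^2=d_0^2/4$ are bounded. Hence, for $f$ supported in $V$ and $0\le s\le t$,
$$\|e^{s\tilde\Delta}f\|_{L^2(U)}\le Ce^{t\lambda^2-\lambda d_0}\|f\|_{L^2}=Ce^{-d_0^2/4t}\|f\|_{L^2}.\tag{3.1}$$

Next, every smooth solution of $\partial_su=\tilde\Delta u$ satisfies, at any point $x$,
$$\|u(s)\|_{C^{k+1,1/2}(B(x,t))}\le t^{-m}\sup_{s-t^2\le\sigma\le s}\|u(\sigma)\|_{L^2(B(x,2t))}.\tag{3.2}$$
To see this, rescale space by $t$ and time by $t^2$. The real and imaginary parts of $u$ then solve a parabolic system on a fixed cylinder. Its coefficients are independent of time and lie within $Ct$ of those of the Euclidean heat equation in $C^{k-1,1/2}$. Thus (3.2) is the interior Schauder estimate [LSU, Chapters IV and VII], scaled back. As usual, the supremum norm on the right has been replaced by an $L^2$ norm using interpolation.

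Let $\Lambda$ be a linear functional of norm at most one on $C^{k+1,1/2}(B(x_0,t))$, and put $w(s,y)=\Lambda(\tilde p_s(\cdot,y))$. For $f$ supported in $V$ and $t-t^2\le s\le t$, estimates (3.1) and (3.2) give
$$\Big|\int w(s,\cdot)f\omega\,d\mathrm{vol}_g\Big|=|\Lambda(e^{s\tilde\Delta}f)|\le Ct^{-m}e^{-d_0^2/4t}\|f\|_{L^2}.$$
So $\|w(s)\|_{L^2(V)}\le Ct^{-m}e^{-d_0^2/4t}$ for these $s$.

By the symmetry of $\tilde p$, the function $w$ solves $\partial_sw=\tilde\Delta w$. Applying (3.2) at $y_0$ gives $|w(t,y_0)|\le Ct^{-2m}e^{-d_0^2/4t}$. Take the supremum over $\Lambda$, multiply by $\omega(y_0)$, and enlarge $m$. ∎

**Proposition 3.2.** *For each $k\ge1$ there is $m$ such that $h\mapsto\Phi_t(g+h)$ extends holomorphically to the smooth complex tensors with $\|h\|_k<t^m$, and satisfies $\|\Phi_t(g+h)\|_k\le t^{-m}$ there. Consequently, for the operator norms induced by $\|\cdot\|_k$,*
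$$\|D^l\Phi_t(g)\|\le C_l\,t^{-(l+1)m},\tag{3.3}$$
*and for $\|h\|_k\le t^m/2$,*
$$\|\Phi_t(g+h)-\Phi_t(g)-D\Phi_t(g)h\|_k\le2t^{-3m}\|h\|_k^2.\tag{3.4}$$

*Proof.* Fix $x_0$. Let $H$ be the Hilbert space $H^1(M;\mathbb C)/\mathbb C$ with norm $\|\nabla\psi\|_{L^2(\mu_{t,x_0})}$, and let $H^*$ be its complex-linear dual. For $x\in B(x_0,t)$ and $\|h\|_k\le t$, define a symmetric operator $A_h(x):H\to H^*$ and functionals $b_{h,i}(x)\in H^*$ by
$$A_h(x)(\psi,\psi')=\int\tilde g^{-1}(d\psi,d\psi')\,q_t^h(x,\cdot)\,d\mathrm{vol}_g,\qquad b_{h,i}(x)(\psi)=\int\psi\,\partial_{x^i}q^h_t(x,\cdot)\,d\mathrm{vol}_g .$$
The functional $b_{h,i}(x)$ annihilates constants, so we may evaluate it on representatives with zero $\mu_{t,x_0}$-mean. Lemma 3.1, Cauchy–Schwarz and (F2) then show that $A_h$ and $b_{h,i}$ have $C^{k,1/2}(B(x_0,t))$ norms at most $t^{-m_1}$, for some $m_1$.

The operator $A_0(x_0)$ is an isometric isomorphism. Put $r=t^{m_1+2}$. If $\|h\|_k<r$ and $d(x,x_0)<r$, the Schwarz lemma in $h$ and the mean value inequality in $x$ give
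$$\|A_h(x)-A_0(x_0)\|\le Ct^{-m_1}(r/t+r)\le\tfrac12 .\tag{3.5}$$
Thus $\|A_h(x)^{-1}\|\le2$. By differentiating the inverse, $A_h^{-1}$ is polynomially bounded in $C^{k,1/2}(B(x_0,r))$.

For real $h$, equation (2.1) for the metric $g+h$ gives
$$\Phi_t(g+h)_{ij}=b_{h,i}\big(A_h^{-1}b_{h,j}\big).\tag{3.6}$$
We use (3.6) as the definition for complex $h$. The resulting tensor does not depend on $x_0$, because changing $x_0$ changes only the coordinates and the choice of an equivalent norm on $H$.

This tensor is polynomially bounded in $C^{k,1/2}$ on every ball of radius $r$, and hence on $M$. It is holomorphic along complex lines, and a bounded map with this property is Fréchet holomorphic. Choosing $m$ large proves the first assertion. Cauchy's estimates give (3.3) and (3.4). ∎

## 4. Smoothness up to time zero

We first approximate the potential to infinite order.

**Lemma 4.1.** *There is a function $f_{t,x,v}(y)$, linear in $v$ and smooth in all variables, including $z$ and $t\ge0$, such that $f_{0,x,v}(y)=\langle v,\exp_x^{-1}y\rangle$ near the diagonal and*
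$$\|\nabla(\varphi_{t,x,v}-f_{t,x,v})\|_{L^2(\mu_{t,x})}=O(t^\infty)\qquad(|v|\le1).\tag{4.1}$$

*Proof.* For a positive kernel $q(x,y)$, define the residual
$$\mathcal R_qf=d_x\log q\,(v)+\Delta f+\langle\nabla\log q,\nabla f\rangle,$$
where $\nabla$ and $\Delta$ act on $y$. Equation (1.1) says that $\mathcal R_{p_t}\varphi=0$.

*Construction.* Define $\ell_j$ by the formal identity $\sum t^j\ell_j=\log\sum t^ja_j$. By Borel's lemma, choose a smooth function $\ell$ on $\{d\le2\rho\}$ with this Taylor series in $t$. Put
$$p^\sharp=(4\pi t)^{-n/2}e^{-d^2/4t+\ell}.$$
By (F3), $p_t-p^\sharp=O(t^\infty)$ in $C^1(\{d\le\rho\})$.

Write $\xi=\exp_x^{-1}y$. We have $d_x(d^2/2)(v)=-\langle v,\xi\rangle$, and $\nabla(d^2/2)=\xi\cdot\partial_\xi$ by the Gauss lemma. Therefore
$$\mathcal R_{p^\sharp}f=\frac{\langle v,\xi\rangle-\xi\cdot\partial_\xi f}{2t}+d_x\ell(v)+\Delta f+\langle\nabla\ell,\nabla f\rangle .$$
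Starting from $f^{(0)}=\langle v,\xi\rangle$, define
$$\begin{aligned}F_j&=d_x\ell_j(v)+\Delta f^{(j)}+\sum_{i=0}^j\langle\nabla\ell_i,\nabla f^{(j-i)}\rangle,\\ f^{(j+1)}(\xi)&=2\int_0^1\big(F_j(s\xi)-F_j(0)\big)\frac{ds}s .\end{aligned}\tag{4.2}$$
These functions are smooth on $\{d<3\rho\}$, smooth in $z$, and linear in $v$. They satisfy $\frac12\xi\cdot\partial_\xi f^{(j+1)}=F_j-F_j(0)$.

Let $f$ be a Borel sum of $\sum t^jf^{(j)}$, multiplied by a cutoff that equals $1$ near $\{d\le\rho\}$ and is supported in $\{d<2\rho\}$. Let $c=c(t,x,v)$ be a Borel sum of $\sum t^jF_j(0)$. Comparing Taylor coefficients gives
$$\mathcal R_{p^\sharp}f-c=O(t^\infty)\quad\text{on }\{d\le\rho\}.\tag{4.3}$$

*Error estimate.* Write $\mu=\mu_{t,x}$. Let $\psi=\varphi-f$, with the additive constant chosen so that $\int\psi\,d\mu=0$. Since $c$ does not depend on $y$, integration by parts gives
$$\int|\nabla\psi|^2d\mu=\int\psi\,\mathcal R_{p_t}f\,d\mu=\int\psi\,(\mathcal R_{p_t}f-c)\,d\mu .$$
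By (F2), it suffices to show that $\|\mathcal R_{p_t}f-c\|_{L^2(\mu)}=O(t^\infty)$.

Fix $L$ and let $G=\{y:p_t(x,y)\ge t^L\}$. For small $t$, the Gaussian upper bound in Lemma 3.1 shows that $G\subset B(x,\rho)$. On $G$, the first derivatives of $\log p_t$ and $\log p^\sharp$ differ by $O(t^\infty)$. So (4.3) gives $\mathcal R_{p_t}f-c=O(t^\infty)$ on $G$.

The complement satisfies $\mu(M\setminus G)\le Ct^L$. Lemma 3.1 with $h=0$, together with the symmetry of $p_t$, gives $|\mathcal R_{p_t}f-c|\le Ct^{-m}$ everywhere, with $m$ independent of $L$. Hence the squared $L^2(\mu)$ norm is $O(t^{L-2m})$. Since $L$ is arbitrary, the lemma follows. ∎

**Proof of Theorem B.** With $f=f_{t,x,v}$, define a symmetric tensor $\Psi_t$ by
$$\Psi_t(v,v)=2v(P_tf)-P_t(|\nabla f|^2)(x).\tag{4.4}$$
Here $P_t$, $\nabla$ and the derivation $v$ act on the variable $y$, with the subscripts of $f$ held fixed. By (F4), $\Psi$ is smooth in $(t,z,x)$ up to $t=0$. By (2.2) and (4.1), $\Phi_t(g)-\Psi_t=O(t^\infty)$ uniformly.

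We claim that every derivative of $\Phi_t(\gamma_z)(x)$ in $(t,z,x)$ is polynomially bounded. Indeed, (2.3) gives
$$\Phi_s(\gamma_z)=\frac st\,\Phi_t\Big(\frac ts\gamma_z\Big).$$
Differentiating in $s$ and $z$ at $s=t$ and applying (3.3), with $k$ as large as needed, proves the claim.

Now apply (F5) in charts on $[t,2t]\times Z\times M$. Every derivative of $\Phi-\Psi$ is $O(t^\infty)$. Thus $\Phi$ extends smoothly to $t=0$, with the same Taylor series as $\Psi$.

This series is obtained by substituting $P_t=\sum t^j\Delta^j/j!$ and $f=\sum t^jf^{(j)}$ into (4.4). Each derivative of $a_j$ on the diagonal depends only on a finite jet of $g$. By (4.2) the same holds for $f^{(j)}$, and hence for each Taylor coefficient of $\Psi$.

At $y=x$ we have
$$\nabla f^{(0)}=v,\qquad\nabla^2f^{(0)}=0.\tag{4.5}$$
So $\Psi_0=g$. In the coefficient of $t$, the terms involving $f^{(1)}$ cancel. Bochner's formula evaluates the remaining terms:
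$$\partial_t\Psi_t(v,v)\big|_{t=0}=2v(\Delta f^{(0)})-\Delta|\nabla f^{(0)}|^2(x)=-2\operatorname{Ric}(v,v).\qquad∎$$

## 5. The linearization, without loss of derivatives

We need an estimate for heat flows whose initial data depend on the point at which they are evaluated.

Let $E,F$ be tensor bundles. A *coefficient* is a family of linear maps $a(x,y):E_y\to F_x$ that is bounded in $C^\infty(M\times M)$, uniformly in $t$ and in any other parameters. We call it *small* if its restriction to the diagonal is $O(t)$ in $C^\infty(M)$.

For a section $S$ of $E$, apply the scalar heat semigroup to the $F_x$-valued function $a(x,\cdot)S$, and put
$$U(x,y)=P_\sigma\big(a(x,\cdot)S\big)(y),\qquad K(x)=U(x,x),\qquad K'(x)=d_yU(x,y)\big|_{y=x}.$$

**Lemma 5.1.** *For $j\ge0$ and $0<\sigma\le t$,*
$$\|K\|_j\le C\varepsilon\|S\|_j,\qquad\|K\|_{j+1}+\|K'\|_j\le C\varepsilon\,\sigma^{-1/2}\|S\|_j,$$
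*where $\varepsilon=1$ for a general coefficient and $\varepsilon=\sqrt t$ for a small one.*

*Proof.* In a local trivialization of $F$, derivatives of $U$ in $x$ fall only on $a$. By (F4), for every multi-index $\beta$,
$$\|\partial_x^\beta U(x,\cdot)\|_j\le C\|S\|_j,\qquad\|\partial_x^\beta U(x,\cdot)\|_{j+1}\le C\sigma^{-1/2}\|S\|_j.$$
So $U$ satisfies the same Hölder bounds on $M\times M$. Restricting to the diagonal proves the general case.

Suppose that $a$ is small, and fix an embedding $(\theta_1,\dots,\theta_\nu):M\to\mathbb R^\nu$. Hadamard's lemma and a partition of unity give coefficients $\alpha_0,\dots,\alpha_\nu$ with
$$a=t\alpha_0+\sum_{i=1}^\nu\big(\theta_i(y)-\theta_i(x)\big)\alpha_i .$$
The term $t\alpha_0$ is covered by the general case.

For a term $(\theta(y)-\theta(x))\alpha$, put $S_x=\alpha(x,\cdot)S$. Then
$$U(x,\cdot)=[P_\sigma,\theta]S_x+(\theta-\theta(x))P_\sigma S_x .$$
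The second summand contributes nothing to $K$. It contributes $d\theta\otimes(P_\sigma S_x)(x)$ to $K'$, and this has $\|\cdot\|_j$ norm at most $C\|S\|_j$ by the general case.

For the first summand, use
$$[P_\sigma,\theta]=\int_0^\sigma P_{\sigma-s}[\Delta,\theta]P_s\,ds .$$
Since $[\Delta,\theta]$ has order one, (F4) gives
$$\|[P_\sigma,\theta]u\|_j\le C\sqrt\sigma\,\|u\|_j,\qquad\|[P_\sigma,\theta]u\|_{j+1}\le C\|u\|_j\int_0^\sigma\frac{ds}{\sqrt{s(\sigma-s)}}\le C\|u\|_j.$$
Apply these bounds to $u=\partial_x^\beta S_x$ and restrict to the diagonal as before. The result follows because $\sqrt\sigma\le\sqrt t$ and $1\le\sqrt t\,\sigma^{-1/2}$. ∎

For a symmetric $2$-tensor $h$, let $W_g(h)=(\operatorname{div}h-\frac12d\operatorname{tr}h)^\sharp$.

**Proposition 5.2.** *Let $k\ge1$ and let $h$ be a smooth real symmetric $2$-tensor. Put $Y_s=-\int_0^sP_\sigma W_g(h)\,d\sigma$. Then*
$$\|Y_t\|_{k+1}\le C\|h\|_k,\qquad\big\|D\Phi_t(g)h-P_th-\mathcal L_{Y_t}g\big\|_k\le Ct\,\|h\|_k .$$

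*Proof.* By linearity, assume $\|h\|_k=1$. Write $W=W_g(h)$, so that $\|W\|_{k-1}\le C$. We have
$$\Delta Y_s=W-P_sW,\qquad(\partial_s-\Delta)Y_s=-W,\qquad Y_0=0.$$
By (F4) and the elliptic Schauder estimate,
$$\|Y_s\|_k\le C\sqrt s,\qquad\|Y_s\|_{k+1}\le C.\tag{5.1}$$

**Step 1: freezing the potential.** Let $f=f_{t,x,v}$ be the function of Lemma 4.1 for the unperturbed metric $g$. For a perturbation $\eta$, put
$$\Psi_t^\eta(v,v)=2v(P_t^{g+\eta}f)-P_t^{g+\eta}\big((g+\eta)^{-1}(df,df)\big)(x).$$
Work on $B(x_0,r)$ with the notation of Proposition 3.2. Set $f_i(x)=f_{t,x,\partial_i}\in H$ and $R_{\eta,i}=b_{\eta,i}-A_\eta f_i$. All $x$-derivatives of $f_i$ are bounded in $H$. By (3.6) and the symmetry of $A_\eta$,
$$\big(\Phi_t(g+\eta)-\Psi_t^\eta\big)_{ij}=R_{\eta,i}\big(A_\eta^{-1}R_{\eta,j}\big).\tag{5.2}$$

At $\eta=0$, equation (2.1) gives
$$R_{0,i}(x)(\psi)=\int\langle\nabla(\varphi_{t,x,\partial_i}-f_i),\nabla\psi\rangle\,d\mu_{t,x}.$$
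By (3.5), $\int|\nabla\psi|^2d\mu_{t,x}\le\frac32\|\psi\|_H^2$. Hence $\|R_{0,i}(x)\|_{H^*}=O(t^\infty)$ by (4.1). Each $x$-derivative of $R_{0,i}$ is polynomially bounded, by (F2) and Lemma 3.1 with zero perturbation and arbitrary $k$. So (F5) gives $R_{0,i}=O(t^\infty)$ in $C^{k,1/2}(B(x_0,r);H^*)$.

Differentiate (5.2) at $\eta=0$ in the direction $h$. Each resulting term contains a factor $R_{0,i}$ or $R_{0,j}$. The other factors are polynomially bounded in $C^{k,1/2}(B(x_0,r))$, by the proof of Proposition 3.2 and Cauchy's estimates. Therefore, up to a tensor that is $O(t^\infty)$ in $\|\cdot\|_k$,
$$(D\Phi_t(g)h)(v,v)=\underbrace{2v(\dot P_tf)}_{\mathrm I}-\underbrace{\dot P_t(|\nabla f|^2)(x)}_{\mathrm{II}}+\underbrace{P_t\big(h(\nabla f,\nabla f)\big)(x)}_{\mathrm{III}} .$$
Here $\dot P_s$ is the variation of the scalar heat semigroup in the direction $h$. The first variation formula for the Laplacian gives
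$$(\partial_s-\Delta)\dot P_su=-\langle h,\nabla^2P_su\rangle-\langle W,\nabla P_su\rangle,\qquad\dot P_0u=0.\tag{5.3}$$

We regard I, II and III as symmetric tensors in $x$. Below, $O(t)$ refers to the norm $\|\cdot\|_k$.

For $0\le s\le t$, put $u_s=P_sf$ and $e_s=P_s|\nabla f|^2$. These are smooth in $(s,t,z,x,y)$ up to $s=t=0$, so all their $y$-derivatives are coefficients. By (4.5), the coefficients
$$\nabla^2u_s,\qquad\nabla e_s,\qquad\nabla(\nabla f\otimes\nabla f)$$
vanish on the diagonal when $s=t=0$. They are therefore small. Also, on the diagonal, $\nabla u_t-v$ and $\nabla f-v$ are $O(t)$ with all their derivatives.

**Step 2: the term I.** Let $w_s=\dot P_sf-\langle Y_s,\nabla u_s\rangle$, so that $w_0=0$. Use (5.3) and $(\partial_s-\Delta)\nabla u_s=-\operatorname{Ric}(\nabla u_s)$. The terms containing $W$ cancel, and we obtain
$$(\partial_s-\Delta)w_s=\langle2\nabla Y_s-h,\nabla^2u_s\rangle+\operatorname{Ric}(Y_s,\nabla u_s).$$
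In the first source term the coefficient $\nabla^2u_s$ is small, and $\|2\nabla Y_s-h\|_k\le C$ by (5.1). In the second, $\|Y_s\|_k\le C\sqrt s$. Duhamel's formula and the bound for $K'$ in Lemma 5.1 give
$$\big\|d_yw_t|_{y=x}\big\|_k\le C\int_0^t(t-s)^{-1/2}\big(\sqrt t+\sqrt s\big)\,ds\le Ct .$$
Consequently,
$$\mathrm I=2\langle\nabla_vY_t,\nabla u_t\rangle+2\nabla^2u_t(v,Y_t)+O(t)=(\mathcal L_{Y_t}g)(v,v)+O(t).$$

**Step 3: the term II.** By (5.3),
$$\mathrm{II}=-\int_0^tP_{t-s}\big(\langle h,\nabla^2e_s\rangle+\langle W,\nabla e_s\rangle\big)(x)\,ds .$$
Apply Lemma 5.1 to the first summand with $j=k$. Apply it to the second with $j=k-1$ and the small coefficient $\nabla e_s$. This gives
$$\|\mathrm{II}\|_k\le C\int_0^t\big(1+\sqrt t\,(t-s)^{-1/2}\big)\,ds\le Ct .$$

**Step 4: the term III.** Let $\hat w_s=P_s\big(h(\nabla f,\nabla f)\big)-(P_sh)(\nabla f,\nabla f)$. Then $\hat w_0=0$ and
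$$(\partial_s-\Delta)\hat w_s=2\big\langle\nabla P_sh,\nabla(\nabla f\otimes\nabla f)\big\rangle+\big\langle P_sh,\Delta(\nabla f\otimes\nabla f)\big\rangle .$$
The first coefficient is small, and $\|\nabla P_sh\|_k\le Cs^{-1/2}$. Duhamel's formula and Lemma 5.1 give
$$\big\|\hat w_t|_{y=x}\big\|_k\le C\int_0^t\big(\sqrt t\,s^{-1/2}+1\big)\,ds\le Ct .$$
Thus $\mathrm{III}=(P_th)(v,v)+O(t)$. Combining the three terms proves the proposition. ∎

## 6. Proof of Theorem A

From now on $t$ is the Ricci flow time and $\tau$ is the step size.

### 6.1. The linearized Ricci flow

For any smooth symmetric $2$-tensor $F$ on $[0,T_{\max})\times M$, the problem
$$\partial_th+2D\operatorname{Ric}_{g(t)}h=F,\qquad h(0)=0,\tag{6.1}$$
has a smooth solution on $[0,T_{\max})$. To see this, recall that
$$-2D\operatorname{Ric}_g\kappa=\Delta_{\mathrm{Lich}}\kappa-\mathcal L_{W_g(\kappa)}g,$$
where $\Delta_{\mathrm{Lich}}$ is the Lichnerowicz Laplacian. Solve the linear parabolic system $\partial_t\kappa=\Delta_{\mathrm{Lich}}\kappa+F$ with $\kappa(0)=0$. Then define $X$ by $\partial_tX=-W_{g(t)}(\kappa)$ and $X(0)=0$. Since $D\operatorname{Ric}_g(\mathcal L_Xg)=\mathcal L_X\operatorname{Ric}(g)$, the tensor $h=\kappa+\mathcal L_Xg(t)$ solves (6.1).

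### 6.2. An approximate orbit

Let $\gamma$ range over a compact family, and let $\eta$ be a symmetric tensor depending smoothly on the same parameters. Apply Theorem B to the family $\gamma+\zeta\eta$, with $|\zeta|$ small. It shows that $\Phi_\tau=\mathrm{id}-2\tau\operatorname{Ric}+\tau^2S$ on this family, with $S$ smooth in all variables. Hence, in every $C^k$,
$$\Phi_\tau(\gamma+\zeta\eta)-\Phi_\tau(\gamma)=\zeta\eta-2\tau\zeta\,D\operatorname{Ric}_\gamma\eta+O(\tau\zeta^2+\tau^2|\zeta|).\tag{6.2}$$

We choose the tensors $h_i$ inductively. Put
$$g^{[L]}(t,\tau)=g(t)+\sum_{i=1}^L\tau^ih_i(t),\qquad\delta^{[L]}(t,\tau)=\Phi_\tau\big(g^{[L]}(t,\tau)\big)-g^{[L]}(t+\tau,\tau).$$
For $t$ in a compact interval and small $\tau\ge0$, the tensors $g^{[L]}$ form a compact family of metrics. By Theorem B, $\delta^{[L]}$ is smooth up to $\tau=0$. We arrange that $\delta^{[L]}=O(\tau^{L+2})$ in every $C^k$.

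For $L=0$ this follows from Theorem B and the Ricci flow equation. Suppose that it holds for $L-1$, where $L\ge1$. Then
$$\delta^{[L-1]}=\tau^{L+1}\mathcal F_L(t)+O(\tau^{L+2}),$$
where the Taylor coefficient $\mathcal F_L$ is smooth on $[0,T_{\max})\times M$. Formula (6.2) with $\zeta=\tau^L$ gives
$$\delta^{[L]}=\tau^{L+1}\big(\mathcal F_L-2D\operatorname{Ric}_{g(t)}h_L-\partial_th_L\big)+O(\tau^{L+2}).$$
We take $h_L$ to be a solution of (6.1) with $F=\mathcal F_L$. This completes the induction.

Fix $T<T'<T_{\max}$. For $t\in[0,T']$, form a Borel sum
$$\bar g(t,\tau)=g(t)+\sum_{i\ge1}\chi(\tau/\epsilon_i)\,\tau^ih_i(t),$$
where $\chi$ is a cutoff equal to $1$ near $0$ and $\epsilon_i\to0$ sufficiently fast. For small $\tau$ this is a compact family of metrics, and $\bar g(0,\tau)=g_0$. All results of Sections 3–5 will be applied to this one family.

For every $L$, the difference $\bar g-g^{[L]}$ is $\tau^{L+1}$ times a smooth tensor. Write $\bar g_j=\bar g(j\tau,\tau)$. By (6.2), in every $C^k$ and uniformly for $j\tau\le T$,
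$$\delta_j:=\Phi_\tau(\bar g_j)-\bar g_{j+1}=O(\tau^\infty),\qquad\bar g_{j+1}-\bar g_j=O(\tau).\tag{6.3}$$

### 6.3. Products of heat operators

Let $\mathsf P_j=\exp(\tau\Delta_{\bar g_j})$, acting on symmetric $2$-tensors. We claim that
$$\|\mathsf P_j\mathsf P_{j-1}\cdots\mathsf P_iS\|_k\le C\|S\|_k\qquad(0\le i\le j\le T/\tau).\tag{6.4}$$

For an integer $l\ge0$, put $|S|_{l,j}^2=\sup_M\sum_{a\le l}|\nabla^aS|^2$, using the metric and connection of $\bar g_j$. Along the heat flow of $\bar g_j$, commuting derivatives shows that $u=\sum_{a\le l}|\nabla^aS|^2$ satisfies $(\partial_s-\Delta)u\le Cu$. The maximum principle gives
$$|\mathsf P_jS|_{l,j}\le e^{C\tau}|S|_{l,j}.$$
By the second estimate in (6.3), we also have $|S|_{l,j+1}\le e^{C\tau}|S|_{l,j}$. So the products in (6.4) are uniformly bounded on each $C^l$. Interpolation between $C^k$ and $C^{k+1}$ proves (6.4).

### 6.4. Comparison with the true orbit

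Let $g_j=(\Phi_\tau)^j(g_0)$ and $e_j=g_j-\bar g_j$. These tensors are smooth, and $e_0=0$. Fix $k\ge1$, and let $m$ be the exponent in Proposition 3.2. We will show that $\|e_j\|_k=O(\tau^\infty)$, uniformly for $j\tau\le T$.

The error satisfies
$$e_{j+1}=D\Phi_\tau(\bar g_j)e_j+\delta_j+\mathcal N_j,\tag{6.5}$$
where $\mathcal N_j$ is the nonlinear remainder. By (3.4), $\|\mathcal N_j\|_k\le2\tau^{-3m}\|e_j\|_k^2$ whenever $\|e_j\|_k\le\tau^m/2$.

Differentiating the first identity in (2.3) along the flow of a smooth vector field $X$ gives the exact formula
$$D\Phi_\tau(\bar g_j)(\mathcal L_X\bar g_j)=\mathcal L_X\Phi_\tau(\bar g_j)=\mathcal L_X\bar g_{j+1}+\mathcal L_X\delta_j.\tag{6.6}$$

We split the error as
$$e_j=\kappa_j+\mathcal L_{X_j}\bar g_j,$$
where the smooth vector fields $X_j$ are defined recursively, starting from $X_0=0$. Given $X_j$, and hence $\kappa_j$, Proposition 5.2 provides a smooth vector field $Y_j$ such that
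$$D\Phi_\tau(\bar g_j)\kappa_j=\mathsf P_j\kappa_j+\mathcal L_{Y_j}\bar g_j+\mathcal E_j,\qquad\|Y_j\|_{k+1}\le C\|\kappa_j\|_k,\quad\|\mathcal E_j\|_k\le C\tau\|\kappa_j\|_k .$$
Set $X_{j+1}=X_j+Y_j$. Then (6.5) and (6.6) give
$$\kappa_{j+1}=\mathsf P_j\kappa_j+\Big[\mathcal E_j+\mathcal L_{Y_j}(\bar g_j-\bar g_{j+1})\Big]+\Big[\delta_j+\mathcal L_{X_j}\delta_j+\mathcal N_j\Big].\tag{6.7}$$
By (6.3), the first bracket has norm at most $C\tau\|\kappa_j\|_k$.

Fix an integer $J\ge3m+4$. We prove by induction that, for sufficiently small $\tau$,
$$\|\kappa_j\|_k\le\tau^J\qquad(j\tau\le T).\tag{6.8}$$
This holds for $j=0$. Assume it for all $i\le j$, where $(j+1)\tau\le T$. For these $i$,
$$\|X_i\|_{k+1}\le C\sum_{l<i}\|\kappa_l\|_k\le C\tau^{J-1},\qquad\|e_i\|_k\le C\tau^{J-1}\le\tau^m/2.\tag{6.9}$$
Hence
$$\|\mathcal N_i\|_k\le C\tau^{2J-2-3m}\le C\tau^{J+2}.$$
Together with (6.3), this bounds the second bracket in (6.7) by $C\tau^{J+2}$ at every step $i\le j$.

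Iterating (6.7) and using (6.4), we obtain
$$\|\kappa_{i+1}\|_k\le C\tau\sum_{l\le i}\|\kappa_l\|_k+C\tau^{J+1}\qquad(i\le j).$$
The discrete Gronwall inequality gives $\|\kappa_{j+1}\|_k\le Ce^{CT}\tau^{J+1}$. The constants do not depend on $j$ or $\tau$, so this is at most $\tau^J$ when $\tau$ is small. This proves (6.8).

Thus (6.9) holds whenever $i\tau\le T$. Since $J$ and $k$ can be taken arbitrarily large,
$$(\Phi_\tau)^j(g_0)-\bar g(j\tau,\tau)=O(\tau^\infty)$$
in every $C^k$, uniformly for $j\tau\le T$. As $\bar g-g^{[L]}=O(\tau^{L+1})$, this proves (1.3) for $\tau\le\tau_0$, where $\tau_0>0$ depends on $g_0,T,k,L$.

For $\tau_0\le\tau\le T$ there are at most $T/\tau_0$ steps, and each iterate depends smoothly on $\tau$. So (1.3) holds in this range after enlarging $C$. For $\tau>T$ only $j=0$ occurs, and the error is zero.

Finally, $\|h_1(t)\|_{C^k}\le Ct$ because $h_1(0)=0$. Taking $L=1$, $\tau=t/N$ and $j=N$ in (1.3) gives (1.4).

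### 6.5. The leading error and sharpness

By (1.3),
$$N\big((\Phi_{t/N})^N(g_0)-g(t)\big)\longrightarrow t\,h_1(t)\quad\text{in }C^\infty(M).$$
Gang's formula (1.2), which we use only here, identifies $\mathcal F_1(t)=\mathcal D_{g(t)}$. Therefore
$$\partial_th_1+2D\operatorname{Ric}_{g(t)}h_1=\mathcal D_{g(t)},\qquad h_1(t)=t\,\mathcal D_{g_0}+O(t^2).$$
Whenever $\mathcal D_{g_0}\not\equiv0$, the error in (1.4) thus has exact order $1/N$ for every small $t>0$. On the unit sphere $S^n$,
$$\mathcal D_{g_0}=\tfrac23(n-1)(3n-5)\,g_0\ne0.$$
This completes the proof of Theorem A. ∎
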